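# Universality and abundance of split invariant curves in rotating bar potentials

Claude

*Autonomous unpublished manuscript*

## Abstract

In a rotating bar, a regular orbit can trace open arcs instead of closed curves on a surface of section. The condition for this split is known for the rotating Kepler potential and the quadratic Freeman bar. For other bars the evidence has been numerical. Here we treat arbitrary analytic bar potentials and derive an exact condition for the split that applies to every orbital family. We then prove that the split is universal at low energy. For every anharmonic bar with central frequencies $\Omega_x<\Omega_y$, and all but finitely many pattern speeds $\Omega<\Omega_x$, the fraction of the energy surface filled by split tori tends to
$$\frac{4\Omega^2}{\sqrt{(\Omega_y^2-\Omega_x^2)^2+8\Omega^2(\Omega_x^2+\Omega_y^2)}}$$
as the Jacobi energy approaches its central value. No genericity assumption is needed, and the logarithmic bar has at most five exceptional speeds. We also obtain the fraction for weak bars out to corotation and for slowly rotating bars. For any bar strength and pattern speed, a single Diophantine torus that touches the zero velocity curve forces a positive volume of split tori.

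*Keywords:* galaxies: kinematics and dynamics; galaxies: structure; methods: analytical

## 1. Introduction

A surface of section (SoS) reduces planar motion at fixed energy to a set of points in a plane. In a barred galaxy one fixes the Jacobi energy and records $(y,v_y)$ whenever a star crosses the minor axis with $v_x<0$ (Binney & Tremaine 2008). A regular orbit fills a torus, and its points normally trace closed curves inside the zero velocity curve.

Rotation changes this picture. Binney, Gerhard & Hut (1985) found open arcs in a rotating Kepler potential, and attributed them to a change of sign of the angular velocity relative to the frame. Xia & Shen (2021, hereafter XS21) derived the condition for such a split in the quadratic bar of Freeman (1966). They proposed that the split is universal, on the evidence of numerical sections of one logarithmic bar. Split curves have since been noted as an obstacle to measuring actions (Xia et al. 2025), but we know of no proof of universality.

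Tangencies between a flow and a section have a general theory (Dullin & Wittek 1995; Bolsinov, Dullin & Wittek 1996; Lee et al. 2008), whose point of view we borrow. Our questions are specific to bars: which orbits split, whether any must split, and how much of phase space they occupy. The difficulty is that a general bar has no exact second integral, so the tori themselves must be shown to exist.

In §2 we describe the orbits and collect the tools. In §3 we derive the results that need no small parameter. In §4 we prove universality and compute the split fraction. We discuss actions and other sections in §5, and conclude in §6.

## 2. Analytical description of the orbits

### 2.1. General bar potentials

Let $\Phi(x,y)$ be real analytic, even in $x$ and in $y$, and rotating with pattern speed $\Omega>0$. With $\Phi_{\rm eff}=\Phi-\frac12\Omega^2(x^2+y^2)$, the equations of motion are
$$\dot v_x=2\Omega v_y-\partial_x\Phi_{\rm eff},\qquad \dot v_y=-2\Omega v_x-\partial_y\Phi_{\rm eff}.\tag{1}$$
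They conserve the Jacobi energy $E=\frac12(v_x^2+v_y^2)+\Phi_{\rm eff}$.

Throughout, we consider regular energies at which the allowed region around the center is a topological disk, of area $\mathcal A$. The energy surface $M$ over this disk is a 3-sphere of Liouville volume $2\pi\mathcal A$. The SoS is the open disk $\{x=0,\ v_x<0\}$ in $M$. Its boundary is the zero velocity curve
$$\Gamma=\{x=v_x=0,\quad \tfrac12v_y^2+\Phi_{\rm eff}(0,y)=E\}.\tag{2}$$
Two points of $\Gamma$ will be important. At $P_0$ the star is launched from the center along the positive $y$-axis. At $P_1$ it is at rest on the positive $y$-axis.

A *regular torus* is a smooth embedded invariant torus in $M$ on which every orbit is dense. Distinct regular tori are disjoint. We call a torus *split* if its intersection with the SoS is not compact, that is, if its invariant curve runs into $\Gamma$. We write $f$ for the fraction of the volume of $M$ on split regular tori. All statements about $f$ hold for both inner and outer measure.

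Two facts will be used repeatedly.

- **(a)** A torus that misses $\Gamma$ is not split.
- **(b)** A torus that separates two points of $\Gamma$ in $M$ is split. In particular, so is a torus that crosses $\Gamma$ transversally.

Fact (a) is immediate. For (b), recall that an embedded torus divides the 3-sphere into two components. If the invariant curve were compact, a thin collar of $\Gamma$ in the SoS would miss the torus. This collar is connected, so it would lie in one component, and $\Gamma$ could not meet the other.

### 2.2. The Freeman bar

Let $\Phi=\frac12(\Omega_x^2x^2+\Omega_y^2y^2)$ with $\Omega<\Omega_x<\Omega_y$, and put
$$a=\Omega_x^2-\Omega^2,\qquad b=\Omega_y^2-\Omega^2,\qquad d=b-a.$$
The orbits are (Freeman 1966)
$$x=X_\alpha\cos\theta_\alpha+X_\beta\cos\theta_\beta,\qquad y=Y_\alpha\sin\theta_\alpha+Y_\beta\sin\theta_\beta .\tag{3}$$
The angles advance with frequencies $\alpha<\beta$, where $\alpha^2+\beta^2=a+b+4\Omega^2$ and $\alpha^2\beta^2=ab$. Hence
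$$\Delta\equiv\beta^2-\alpha^2=\sqrt{d^2+8\Omega^2(\Omega_x^2+\Omega_y^2)}.\tag{4}$$
In terms of the actions, $E=\alpha J_\alpha+\beta J_\beta$.

For $z=(x,y,v_x,v_y)$, define $\|z\|^2=ax^2+by^2+v_x^2+v_y^2=2E$. The flow preserves this norm, so the two modes are uniform rotations in orthogonal planes. Therefore
$$K\equiv\frac{\|\dot z\|^2}{\|z\|^2}=\frac{\alpha^3J_\alpha+\beta^3J_\beta}{E}\tag{5}$$
is an integral of motion. At fixed $E$ it is affine in $J_\alpha$, so it is *uniformly distributed* over $[\alpha^2,\beta^2]$ in Liouville volume.

The $\alpha$-mode carries the share $(\beta^2-K)/\Delta$ of $\|z\|^2$. Now $\sqrt a\,x$ is the scalar product of $z$ with the unit displacement along $x$, a vector with $K=a$. Its amplitude in each mode is the product of the norms of the two projections on that mode. The same holds for $y$, with $b$ in place of $a$. For $2E=1$ this gives
$$\begin{aligned}X_\alpha^2&=\frac{(\beta^2-K)(\beta^2-a)}{a\Delta^2},& X_\beta^2&=\frac{(\alpha^2-K)(\alpha^2-a)}{a\Delta^2},\\ Y_\alpha^2&=\frac{(\beta^2-K)(\beta^2-b)}{b\Delta^2},& Y_\beta^2&=\frac{(\alpha^2-K)(\alpha^2-b)}{b\Delta^2}.\end{aligned}\tag{6}$$

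On $\Gamma$ we have $\dot z=(0,v_y,2\Omega v_y,-by)$, and so
$$K|_\Gamma=b+4\Omega^2\,\frac{v_y^2}{2E}.\tag{7}$$
The tori with $b<K<b+4\Omega^2$ thus cross $\Gamma$ transversally at four points, and those outside the closed interval miss it. By Equation (6), the two ends correspond to $|X_\alpha/X_\beta|=\beta/\alpha$ and $1$, which are the limits found by XS21.

Inside the interval $|X_\alpha|>|X_\beta|$, so $x=0$ cuts the torus transversally in two graphs over $\theta_\beta$. These are exchanged by $z\to-z$, so each carries two of the four points. The invariant curve therefore consists of exactly two arcs.

For irrational $\beta/\alpha$, the split fraction of the Freeman bar is then
$$f_{\rm F}=\frac{4\Omega^2}{\Delta}.\tag{8}$$
For the section $y=0$ the interval is $a<K<a+4\Omega^2$, so the fraction is the same. The fraction split in both sections is
$$f_{\rm F}^{\rm both}=\frac{\max(0,\,4\Omega^2-d)}{\Delta}.\tag{9}$$

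### 2.3. Nearly integrable bars

We use the KAM theorem in the following form (Biasco & Chierchia 2018, Theorem 1 and Lemma 4 of the arXiv version; see also Pöschel 2001).

> Let $\mathcal H_0(I)+\mathcal H_1(I,\theta)$ be real analytic on a complex neighborhood of $U\times\mathbb T^2$, with $U$ bounded. Suppose that the Hessian of $\mathcal H_0$ is bounded there, and that its determinant is bounded away from zero on $U$. If $\epsilon=\sup|\mathcal H_1|$ is small, then all of $U\times\mathbb T^2$ except a set of measure $O(\sqrt\epsilon)$ lies on analytic invariant tori with Diophantine linear flow. These tori are graphs over $\theta$, and are $O(\sqrt\epsilon)$-close in $C^1$ to tori $I={\rm const}$. The constants depend only on the domains and on the two Hessian bounds.

We need a version at fixed energy that allows a small twist. Consider a family of systems for which part of the energy surface, with $I_1$ in a fixed compact interval, is given in canonical coordinates by
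$$F\equiv I_2+cI_1+\lambda\,[\psi(I_1)+R(I_1,\theta)]=0.\tag{10}$$
Here $\psi$ is a fixed analytic function that is *not affine*. Along the family $c$ stays bounded, $0<\lambda\le1$, and $R\to0$ on a fixed complex neighborhood.

Following a device of Poincaré, we use the Hamiltonian $\mathcal H=F/\lambda+F^2/2$, which has the same orbits as $F$. Let $F_0$ and $\mathcal H_0$ be the values of $F$ and $\mathcal H$ for $R=0$. Then
$$\mathcal H-\mathcal H_0=R+\lambda F_0R+\tfrac12\lambda^2R^2\to0.$$
The Hessian of $\mathcal H_0$ is bounded, and its determinant is $(1+\lambda F_0)\psi''$.

Choose an interval of $I_2$ on which $F_0\ge0$, and remove small neighborhoods of the finitely many zeros of $\psi''$. The theorem then applies uniformly along the family. Each of its tori lies on a level of $F$, and a shift in $I_2$ carries it to an invariant torus on $F=0$. Hence regular tori that are $C^1$-close to $I_1={\rm const}$ fill the surface (10), except for a set of measure $o(1)$ in $dI_1\,d^2\theta$.

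Suppose also that $\Gamma$ converges in $C^1$ to a curve along which $I_1$ is a nonconstant analytic function $h$. Remove small neighborhoods of the finitely many critical values of $h$. Each remaining torus either crosses $\Gamma$ transversally or misses it. We apply facts (a) and (b), and then let the removed neighborhoods shrink. This gives the following rule.

**Counting rule.** *Up to a set of measure $o(1)$, the points with $I_1$ in the range of $h$ lie on split regular tori, and the others lie on unsplit regular tori.*

## 3. Split invariant curves in general bar potentials

### 3.1. Condition for the split

Call a smooth invariant torus $T$ *generic* if it is transverse to $x=0$ and contains no point at rest on the $y$-axis. Then $T\cap\{x=0\}$, with both signs of $v_x$ kept, is a finite union of smooth closed curves. We call these the *completed curves*.

A *turning point* is a critical point of $y$ on a completed curve. These are exactly the points over the axis at which the projection of $T$ to the $(x,y)$ plane is singular. In a picture of the orbit, they are where its envelopes meet the axis. They divide each completed curve into *streams*, on each of which $v_x$ is a smooth function of $y$.

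Consider a point of a completed curve where $v_x=0$. There $v_y\ne0$, and $\partial_x\Phi_{\rm eff}=0$ by symmetry. Equation (1) gives
$$\dot x=0,\qquad\dot y=v_y,\qquad\dot v_x=2\Omega v_y.$$
The flow is tangent both to $T$ and to $x=0$, so it is tangent to the completed curve. The point is therefore not a turning point, and along the curve
$$\frac{dv_x}{dy}=2\Omega\qquad\text{wherever } v_x=0.\tag{11}$$

The potential has dropped out of this equation. A function whose slope is positive at every zero has at most one zero on an interval. A stream therefore meets $\Gamma$ once if $v_x$ has opposite signs at its two ends, and otherwise not at all. Each meeting point is the end of exactly one arc in the SoS.

Now suppose that $T$ avoids $P_0$ and is *symmetric*, meaning invariant under the two time-reversing reflections
$$z\to(-x,y,v_x,-v_y),\qquad z\to(x,-y,-v_x,v_y).$$
These permute the four quarters of $\Gamma$, so $T$ crosses each quarter equally often. If $T$ has fewer than eight turning points, it has fewer than eight streams. It then crosses the quarter from $P_0$ to $P_1$ at most once, and any crossing is transverse by Equation (11).

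In summary, we have the following condition.

**Result 1.** *A generic torus is split if and only if $v_x$ has opposite signs at the two ends of some stream. The negative sign always occurs at the end with smaller $y$, and the number of open arcs is half the number of such streams. A generic symmetric torus that avoids $P_0$ and has fewer than eight turning points is split if and only if it separates $P_0$ from $P_1$. It then has exactly two open arcs.*

For a simple loop orbit, the condition says that the star crosses the axis prograde on its inner envelope and retrograde on its outer one. The opposite arrangement is impossible. In the Freeman bar $K(P_1)=b$ and $K(P_0)=b+4\Omega^2$, so the separation test reproduces the interval of XS21.

### 3.2. 3D phase space near the zero velocity curve

Without rotation, $\Gamma$ is itself an orbit and no regular torus can meet it. With rotation, one might still hope to avoid the split by having all of $\Gamma$ lie on a single torus. We now exclude this.

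Let $g=\partial_y\Phi_{\rm eff}(P_1)>0$. Near $P_1$ we may use $(x,v_x,v_y)$ as coordinates on $M$, and the surface $v_y=0$ is transverse to the flow. Start on $\Gamma$ with a small velocity $v_y=s$. Since $\partial_x\Phi_{\rm eff}=O(x)$, Equation (1) gives, for times $t=O(s)$,
$$\begin{aligned}v_y&=s-gt+O(s^2),\\ v_x&=\Omega(2st-gt^2)+O(s^3),\\ x&=\Omega(st^2-gt^3/3)+O(s^4).\end{aligned}$$
The orbit reaches $v_y=0$ at $t=s/g+O(s^2)$, where
$$v_x=\frac{\Omega}{g}s^2+O(s^3),\qquad x=\frac{2\Omega}{3g^2}s^3+O(s^4).\tag{12}$$
Seen along the flow, $\Gamma$ has a cusp.

A smooth invariant surface containing $\Gamma$ would cut $v_y=0$ in a curve $S(x,v_x)=0$ with $dS\neq0$, and this curve would contain the cusp. Substituting Equation (12), the $s^2$ term gives $\partial S/\partial v_x=0$ at $P_1$. The $s^3$ term then gives $\partial S/\partial x=0$, a contradiction. Thus *no smooth invariant surface contains $\Gamma$*.

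Next, let $T$ be a *Diophantine torus*: an analytic torus whose flow is analytically conjugate to a linear flow with Diophantine frequencies. We claim that on each side of $T$, and arbitrarily close to it, regular tori that are graphs over $T$ fill a positive volume. This is a form of Herman's last geometric theorem (Fayad & Krikorian 2009). We give the short argument because we need both sides.

An invariant surface in $M$ is Lagrangian. There are therefore canonical coordinates in which $T=\{I=0\}$ and $M$ is given by $I_2+cI_1+O(I_1^2)=0$, with $c$ Diophantine. The Birkhoff normal form of the left side is $I_2+cI_1+\sum_{n\ge2}\psi_nI_1^n$. There are two cases.

1. Some coefficient is nonzero. Let $\psi_n$ be the first, normalize to order $n$, and scale the actions by $\pm\mu$. We obtain Equation (10) on $1\le I_1\le2$, with $\lambda=\mu^{n-1}$, $\psi\propto I_1^n$ and $R=O(\mu)$. The claim follows from §2.3 as $\mu\to0$.
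2. All coefficients vanish. Rüssmann's theorem then states that a full neighborhood of $T$ is foliated by analytic invariant tori with the same frequency ratio (Rüssmann 1967; this form is proved by Eliasson, Fayad & Krikorian 2015).

Finally, suppose that $T$ meets $\Gamma$ at a point $p$. The curve $\Gamma$ is connected and is not contained in $T$, so it has a point $p'\notin T$ inside the coordinate neighborhood. Every graph lying between $T$ and $p'$ separates $p$ from $p'$, and is split by fact (b).

**Result 2.** *For any bar and energy allowed in §2.1, and any $\Omega>0$, if one point of $\Gamma$ lies on a Diophantine torus, then split regular tori fill a positive volume.*

## 4. Abundance of split invariant curves

### 4.1. Bars of any strength at low energy

Let $\Phi(0)=0$, let $0<\Omega<\Omega_x<\Omega_y$, and suppose that $\Phi$ is not exactly quadratic. Write
$$\Phi=\tfrac12(\Omega_x^2x^2+\Omega_y^2y^2)+V+O(r^{2k+2}),\qquad V=\sum_{i+j=k}c_{ij}x^{2i}y^{2j},\tag{13}$$
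where $V\ne0$ is the first anharmonic term and $k\ge2$.

**Normal form.** We have
$$\left(\frac\beta\alpha+\frac\alpha\beta\right)^2=\frac{(\Omega_x^2+\Omega_y^2+2\Omega^2)^2}{ab},$$
so $\beta/\alpha$ increases strictly with $\Omega$. The harmonics $n_1\theta_\alpha+n_2\theta_\beta$ in $V$ have $|n_1|+|n_2|$ even and at most $2k$. Only finitely many pattern speeds make a nonzero harmonic resonant, and we exclude them.

One Birkhoff transformation, which moves points by $O(|z|^{2k-1})$, then brings the Hamiltonian to
$$\alpha J_\alpha+\beta J_\beta+\bar V(J)+O(|z|^{2k+2}).$$
Here $\bar V$ is the average of $V$ over the angles in Equation (3).

Put $(J_\alpha,J_\beta)=E\,(I_1,I_2)$. On any compact part of $0<I_1<1/\alpha$, the energy surface becomes
$$I_2-\frac{1-\alpha I_1}{\beta}+E^{k-1}\left[\frac1\beta\,\bar V\!\left(I_1,\frac{1-\alpha I_1}{\beta}\right)+O(E)\right]=0.\tag{14}$$
After a shift of $I_2$, this is Equation (10) with $\lambda=E^{k-1}$. The rescaled curve $\Gamma$ converges in $C^1$ to that of the Freeman bar.

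It remains to show that $\bar V$ is not affine in $K$ at fixed energy. This twist condition can fail at particular speeds. We show that, whatever $V$ is, it fails at only finitely many.

**The twist condition.** A product $\cos^p\theta\,\sin^q\theta$ has zero average unless both exponents are even. The average of $x^{2i}y^{2j}$ is therefore a polynomial of degree $i$ in $(X_\alpha^2,X_\beta^2)$ and degree $j$ in $(Y_\alpha^2,Y_\beta^2)$, symmetric under $\alpha\leftrightarrow\beta$.

By Equation (6), $\bar V$ is then a polynomial in $K$. Its coefficients are symmetric in $\alpha^2$ and $\beta^2$, so they are rational functions of $w=\Omega^2$.

Suppose that $\bar V$ is affine in $K$ for infinitely many $w$. The coefficients of $K^2,\dots,K^k$ then vanish identically. The algebraic expression for $\bar V$ is thus affine for every $w\ge0$ with $ab\ne0$, including values at which the center is unstable. Note that $\Delta>0$ throughout this range. We examine three values of $w$.

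First let $w\to\Omega_x^2$, so that $a\to0$. Then $\beta^2\to B\equiv\Omega_y^2+3\Omega_x^2$ and $\alpha^2=ab/\beta^2=O(a)$. In Equation (6), $X_\beta^2$ has a finite limit, while
$$aX_\alpha^2\to\frac{B-K}{B},\qquad Y_\alpha^2\to\frac{(B-K)(B-d)}{dB^2},\qquad Y_\beta^2\to\frac{K}{B^2}.$$
Let $i$ be the largest index with $c_{ij}\ne0$. Then
$$a^i\,\bar V\to c_{ij}\left(\frac{B-K}{B}\right)^{i}\left\langle y^{2j}\cos^{2i}\theta_\alpha\right\rangle.\tag{15}$$
At $K=B$ we have $Y_\alpha=0$ and $Y_\beta^2=1/B$, so the last factor is positive there. The limit is therefore a nonzero polynomial with a zero of order $i$. A limit of affine polynomials is affine, so $i\le1$.

Next let $w\to\Omega_y^2$, so that $b\to0$ and $\beta^2\to\Omega_x^2+3\Omega_y^2$. The same argument, with $x$ and $y$ exchanged, shows that every term of $V$ has $j\le1$. Since $i+j=k\ge2$, the only possibility left is $V=c_{11}x^2y^2$.

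Finally let $w=0$. Then $\alpha^2=a$, $\beta^2=b$ and $X_\beta=Y_\alpha=0$, so
$$\bar V=\frac{c_{11}(b-K)(K-a)}{4ab\,d^2}.$$
This is not affine, which is the required contradiction.

**The number of exceptions.** When $k=2$, the only resonance is $\beta=3\alpha$. The averages are
$$\begin{aligned}\langle x^4\rangle&=\tfrac38(X_\alpha^4+X_\beta^4+4X_\alpha^2X_\beta^2),\\ \langle x^2y^2\rangle&=\tfrac18(X_\alpha^2Y_\alpha^2+X_\beta^2Y_\beta^2)+\tfrac14(X_\alpha^2Y_\beta^2+X_\beta^2Y_\alpha^2),\end{aligned}$$
and similarly for $y^4$. With $W=4\Omega^2$, the coefficient of $K^2$ in $\bar V$ is $N/(8a^2b^2\Delta^4)$, where
$$\begin{aligned}N={}&3c_{20}b^2\,[(d+W)^2-2aW]+3c_{02}a^2\,[(d-W)^2-2bW]\\&+c_{11}ab\,[W^2-2d^2-(a+b)W].\end{aligned}\tag{16}$$
This polynomial has degree at most four in $\Omega^2$, and we have just shown that it is not identically zero.

**The fraction.** Away from the exceptional speeds, the counting rule applies, with the range of $h$ given by Equation (7). The normalized Liouville measure tends to the uniform measure in $K$ and the angles. The parts omitted near the ends of the range of $I_1$ have arbitrarily small volume. The transverse intersections found in §2.2 persist under $C^1$-small changes, so the number of arcs is also preserved.

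In summary, we obtain our main result.

**Result 3.** *Let $\Phi$ be any analytic, non-quadratic bar potential with $\Phi(0)=0$ and $0<\Omega_x<\Omega_y$. For all but finitely many $\Omega\in(0,\Omega_x)$,*
$$\lim_{E\to0^+}f=\frac{4\Omega^2}{\sqrt{(\Omega_y^2-\Omega_x^2)^2+8\Omega^2(\Omega_x^2+\Omega_y^2)}}.\tag{17}$$
*In particular, split tori fill a positive volume at every sufficiently low energy. Apart from a vanishing fraction, their invariant curves consist of exactly two arcs. The same limit holds for the section $y=0$, and the fraction split in both sections tends to Equation (9). If $\Phi$ has a nonzero quartic term, there are at most five exceptional speeds, each satisfying $N=0$ or $\beta=3\alpha$.*

The last sentence covers the logarithmic bar $\Phi=\frac12\ln(R_c^2+x^2+y^2/q^2)$ for all $R_c>0$ and $0<q<1$. In that case $\Omega_x=1/R_c$ and $\Omega_y=1/(qR_c)$.

### 4.2. Weak bars out to corotation

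Let $\Phi=\Phi_0(r)+\varepsilon\Phi_1(x,y)$, where both terms satisfy the assumptions of §2.1. Suppose that the circular frequency $n(r)$ of $\Phi_0$ exceeds $\Omega$ for $r<r_c$, and equals $\Omega$ at the corotation radius $r_c$. Suppose also that the epicycle frequency satisfies $\kappa^2>0$ for $r\le r_c$. We fix
$$\Phi_0(0)<E<E_c\equiv\Phi_0(r_c)-\tfrac12\Omega^2r_c^2.$$

For $\varepsilon=0$ the allowed region is a disk of radius $r_0<r_c$, and the inertial angular momentum $L=xv_y-yv_x+\Omega r^2$ is conserved. Its critical points on $M$ are the circular orbits. There is exactly one of each sense, because their Jacobi energies increase with $|L|$ at the rates $n\mp\Omega>0$. They give the extreme values $L_-<0<L_+$, and each intermediate level is a single torus.

In action-angle variables with $I_1=L$, the perturbed energy surface has the form (10), with $c=0$, $\lambda=1$ and $R=O(\varepsilon)$. The function $\psi$ is analytic on $(L_-,L_+)$. For $L>0$ we take $I_2$ to be the radial action. Then $2\pi\psi'$ is the advance in azimuth, in the bar frame, during one radial period $T_r$.

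To check the twist we compare two limits. As $L\to L_+$, we have $\psi'\to(n-\Omega)/\kappa$, evaluated on the prograde circular orbit. As $L\to0^+$, the inertial orbit tends to a straight line through the center. Its inertial advance tends to $\pi$, and $T_r$ tends to a value $T_0(E)$. The difference between the two limits of $\psi'$ is
$$D(E)=\frac12-\frac{\Omega T_0(E)}{2\pi}-\frac{n-\Omega}{\kappa},\tag{18}$$
which is analytic in $E$.

As $E\to E_c$ the circular orbit approaches corotation, and the last term vanishes. The straight orbit stays inside corotation, since $E_c<\Phi_0(r_c)$. Its coordinate $u$ obeys $\ddot u=-n^2u$ with $n>\Omega$, so Sturm comparison gives $T_0(E_c)<\pi/\Omega$. Hence $D>0$ near $E_c$, and the zeros of $D$ are isolated. Wherever $D\neq0$, the function $\psi$ is not affine.

On $\Gamma$ we have $L=\Omega y^2$, which ranges over $[0,\Omega r_0^2]$. This is the axisymmetric mechanism noticed by Binney et al. (1985). The volume between neighboring tori is $2\pi T_r\,dL$, so the counting rule gives the following.

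**Result 4.** *For every $E$ in $(\Phi_0(0),E_c)$ except the isolated zeros of $D$, and for every bar shape $\Phi_1$,*
$$\lim_{\varepsilon\to0}f=\frac1{\pi r_0^2}\int_0^{\Omega r_0^2}T_r\,dL>0,\tag{19}$$
*where the integral is taken at fixed Jacobi energy.*

As $E\to E_c$, both $\Omega r_0^2$ and $L_+$ tend to $\Omega r_c^2$. Equation (19) then tends to the fraction of phase space with $L>0$. This exceeds one half, because $xv_y-yv_x$ is symmetrically distributed at each position and $\Omega r^2>0$. Close to corotation, most orbits of a sufficiently weak bar are split.

### 4.3. Slowly rotating bars

We now fix $\Phi$ and $E$, with neither the bar nor the energy assumed small. At $\Omega=0$, the curve $\Gamma$ is an axial orbit $y(t)$ of period $\tau$. Assume that it is elliptic, that its multipliers are not roots of unity of order at most four, and that its first Birkhoff twist coefficient is nonzero.

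Put $\nu(t)=\partial_x^2\Phi(0,y(t))$. The action of small transverse oscillations is (Courant & Snyder 1958)
$$Q_t(x,v_x)=\tfrac12\left[(\rho v_x-\dot\rho x)^2+x^2/\rho^2\right],$$
where $\rho>0$ is the periodic solution of $\ddot\rho+\nu\rho=\rho^{-3}$.

The axial orbit continues analytically to small $\Omega$ at the same $E$. By Equation (1) it has $x=2\Omega\xi+O(\Omega^2)$, where $\xi$ is the unique $\tau$-periodic solution of
$$\ddot\xi+\nu\,\xi=\dot y.\tag{20}$$
The curve $\Gamma$ remains at $x=v_x=0$. Measured from the displaced orbit, the transverse action along $\Gamma$ is therefore $J=\Omega^2h(t)+O(\Omega^3)$, with $h=4Q_t(\xi,\dot\xi)$.

Differentiation gives $\dot h=4\rho(\rho\dot\xi-\dot\rho\xi)\dot y$. If $h$ were constant, $\xi$ would be a multiple of $\rho$, and Equation (20) would make $\dot y$ a multiple of $\rho^{-3}$. This is impossible because $\dot y$ changes sign.

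Take the Birkhoff normal form about the displaced orbit, and scale the actions by $\Omega^2$, so that $J=\Omega^2I_1$. We obtain Equation (10) with $\lambda=\Omega^2$, $\psi\propto I_1^2$ and $R=O(\Omega)$. We apply the counting rule on $\eta\le I_1\le\max h+1$, where $\eta>0$ is arbitrarily small.

A KAM torus near the upper end of this interval encloses $\Gamma$, so no regular torus outside it is split. The region $J<J_0$ has volume $2\pi\tau J_0\,[1+o(1)]$. Dividing by $2\pi\mathcal A$ gives the fraction.

**Result 5.** *Under these assumptions on the axial orbit, as $\Omega\to0$,*
$$f=\frac{\tau}{\mathcal A}\,(\max h-\min h)\,\Omega^2+o(\Omega^2),\tag{21}$$
*and the coefficient of $\Omega^2$ is strictly positive.*

## 5. Discussions

The three formulas for the fraction can be checked against each other by formally inserting a harmonic potential. In Equation (21) we then have $\xi=-\dot y/d$, which gives $4\Omega^2/d$, the slow limit of Equation (17). For a round core, $T_r=\pi/\Omega_x$, and Equations (17) and (19) both give $\Omega/\Omega_x$.

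The Freeman bar of XS21 has $\Omega_x^2=1$ and $\Omega_y^2=2$, so $f_{\rm F}=4\Omega^2/\sqrt{1+24\Omega^2}$. At their pattern speeds $0.25$, $0.5$ and $0.8$, this equals $0.16$, $0.38$ and $0.63$. By Equation (9), a positive fraction splits in both sections exactly when $\Omega>1/2$. This explains why they found such orbits only in their fastest model.

### 5.1. Actions of split orbits

Binney et al. (1985) obtained the actions of split orbits from line integrals. XS21 observed that mirroring one arc closes the curve. The two observations are connected.

On $x=0$ the canonical momentum $p_y=v_y+\Omega x$ equals $v_y$. The action of a completed curve $\gamma$ is therefore
$$J_\gamma=\frac1{2\pi}\oint_\gamma v_y\,dy.\tag{22}$$
If the torus is invariant under $z\to-z$, the unplotted parts of $\gamma$ are the images of plotted arcs under $(y,v_y)\to(-y,-v_y)$. The signed area of the reassembled curve thus gives an action in any bar potential. For a split Freeman torus, $\gamma$ winds once in $\theta_\beta$ and not at all in $\theta_\alpha$, so the area is $2\pi J_\beta$.

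### 5.2. The role of the symmetry axis

XS21 found split curves only in rotating potentials. This depends on taking the section along a symmetry axis.

In the Freeman bar, consider instead a section along the line at angle $\phi$ to the major axis. Put $a_\phi=a\cos^2\phi+b\sin^2\phi$ and $e_\phi=d\sin\phi\cos\phi$. For a star at position $u$ on this line, moving along it with velocity $v$, Equation (5) gives
$$K=a_\phi+\frac{(e_\phi u+2\Omega v)^2}{a_\phi u^2+v^2}.$$
The range of this function determines the split fraction, as in §2.2:
$$f_{\rm F}(\phi)=\frac{4\Omega^2+e_\phi^2/a_\phi}{\Delta}.\tag{23}$$
An oblique section therefore has split curves even when $\Omega=0$. Among all lines through the center, the symmetry axes give the smallest split fraction.

## 6. Conclusions

Analytical conditions for split invariant curves were previously known for two solvable models. We have given a condition for any bar potential and any orbital family, which follows from the slope $2\Omega$ in Equation (11). We have also shown that a single Diophantine torus touching the zero velocity curve forces a positive volume of split tori.

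The universality proposed by XS21 holds at low energy for every analytic anharmonic bar with a noncircular harmonic core. It requires only that the pattern speed be below $\Omega_x$ and outside a finite set. The limiting fraction, Equation (17), depends only on the two central frequencies and the pattern speed. Equations (19) and (21) give the fraction at finite energy for weak bars and for slow bars.

Some questions remain open. We have not determined the fraction at the exceptional speeds or energies, and our limits come without numerical thresholds. For a strong, fast bar at high energy, our existence statement is the conditional Result 2. In that regime the whole zero velocity curve might lie in a chaotic zone.
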